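\documentclass[onecolumn, draftcls, 11pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}
\title{On the Vacationing CEO Problem: A Sharp Threshold for Gaussian Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the vacationing-CEO problem, each of $L$ encoders sends two descriptions of a noisy observation of a Gaussian source. We determine the sum rate, for every $L$ and all noise variances, whenever the distortions satisfy $1/D_0\le 1/D_1+1/D_2-1/\sigma_S^2$. It is attained by Gaussian test channels. Under the stronger condition for which Soundararajan, Wagner and Vishwanath found the two-encoder sum rate, we determine the entire rate region. We then show that the threshold is sharp: beyond it, a sinusoidal perturbation can improve on Gaussian test channels. For $L\ge2$ equal noise variances of at least $\sigma_S^2$, we find exactly the distortions for which Gaussian test channels are sum rate optimal, even when time sharing and a refinement layer are allowed.
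\end{abstract}

\section{Introduction}

Lossy compression with several encoders or decoders is understood exactly in few cases, and many of these are quadratic Gaussian. Ozarow \cite{Ozarow} solved the multiple description (MD) problem with two descriptions. The rate region of the CEO problem was found in \cite{Oohama,PTR}, and an estimation-theoretic converse for its sum rate was given in \cite{WCW}. The two-encoder problem was solved in \cite{WTV}. In each case, random codes drawn from Gaussian test channels are optimal.

Soundararajan, Wagner and Vishwanath \cite{SWV} introduced the vacationing-CEO problem, which contains both the MD and the CEO problems. (Chen and Berger \cite{CB} study a different common generalization.) Each encoder sees a source $S$ in independent noise and transmits in two time slots. The CEO must attain distortion $D_1$ from the first slot alone, $D_2$ from the second alone, and $D_0$ from both. For two encoders, \cite{SWV} proves that a Gaussian scheme attains the sum rate if
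\begin{equation}\label{eq:old}
\frac1{D_0}\le\frac1{D_1}+\frac1{D_2}-\frac1{\sigma_S^2}-\max\Big\{\frac1{\sigma_{N_1}^2},\frac1{\sigma_{N_2}^2}\Big\}.
\end{equation}

We remove the last term of (\ref{eq:old}) and allow any number of encoders. Under (\ref{eq:old}) itself we obtain the whole rate region. We also prove that the new threshold is where Gaussian optimality ends. The journal article \cite{SWVj} that followed \cite{SWV} adds a second lower bound on the two-encoder sum rate. We were unable to consult its text, so we claim no priority for the case $L=2$ of Theorem~\ref{thm:sum} or for the ``if'' part of Theorem~\ref{thm:iff}. To our knowledge the results for general $L$, the rate region, and the suboptimality results are new, the last two already for $L=2$.

Our lower bound follows \cite{SWV} in applying Ozarow's converse conditionally on the source. It uses the parameters of \cite{WCW} and the Fisher information method of \cite{EU}. Testing Gaussian optimality by a small perturbation goes back to Abbe and Zheng \cite{AZ}, who used Hermite polynomials in channel coding; see also \cite{Liu}. Lattice codes are known to beat Gaussian test channels for reconstructing a difference of positively correlated sources \cite{KP}. The perturbation used here acts on two encoders at the same frequency and leaves the central receiver's information unchanged.

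Section~\ref{sec:prob} states the problem and the results. Section~\ref{sec:ach} gives the coding scheme and Section~\ref{sec:lb} the lower bound. Section~\ref{sec:eq} shows that they agree up to the threshold, and Section~\ref{sec:sub} treats the other side of the threshold.

\subsection{Notation}
Logarithms are natural and $\log^+=\max\{\log,0\}$. We write $\Var(S|T)=\E[(S-\E[S|T])^2]$. The index $k\in\{1,\dots,L\}$ refers to encoders and $l$ to receivers. Boldface collects variables over $k$, and a bar sums over $k$. Thus $\bU_l=(U_{1l},\dots,U_{Ll})$ and $\bar p_l=\sum_kp_{kl}$.

\section{Problem Statement and Main Result}\label{sec:prob}

Let $X_k=S+N_k$, where $S,N_1,\dots,N_L$ are independent zero-mean Gaussians. We scale so that $\sigma_S^2=1$, and we put $s_k=1/\sigma_{N_k}^2\in(0,\infty)$. Encoder $k$ maps $n$ i.i.d.\ samples $X_k^n$ to messages $C_{k1},C_{k2}$ of rates $R_{k1},R_{k2}$. Receiver $l\in\{1,2\}$ estimates $S^n$ from $\bC_l$, and Receiver~0 estimates it from $(\bC_1,\bC_2)$. Rates and mean squared errors $D=(D_0,D_1,D_2)$ are \emph{achievable} if codes meet them to within every $\epsilon>0$. The achievable set is closed and convex. The \emph{sum rate} $R(D)$ is the least achievable $\sum_{k,l}R_{kl}$.

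We assume $D_{\min}<D_l\le1$, where $D_{\min}=1/(1+\sum_ks_k)$, and we put $P_l=1/D_l-1$. The threshold condition is then
\begin{equation}\label{eq:thr}
P_0\le P_1+P_2 .
\end{equation}

A \emph{test channel} $U$ consists of real variables $(U_{k0},U_{k1},U_{k2})$, the $k$th triple being generated from $X_k$ with private randomness. Its distortions are $\Var(S|U)$, $\Var(S|\bU_1)$, $\Var(S|\bU_2)$, and its rate is
\begin{equation}\label{eq:rate}
I(\bX;U)+I(\bU_1;\bU_2).
\end{equation}
The variables $U_{k0}$ form a refinement layer for the central receiver. We call $U$ \emph{plain} if each $U_{k0}$ is a function of $(U_{k1},U_{k2})$, and \emph{Gaussian} if it is jointly Gaussian with $\bX$.

Let $R_G(D)$ be the infimum of (\ref{eq:rate}) over plain Gaussian test channels meeting $D$. For $L=2$ this is the expression in \cite[Theorem~1]{SWV}. Let $R_G^*(D)$ be the infimum of the average rate over finite time-sharing mixtures of Gaussian test channels, plain or not, that meet $D$ on average. Lemma~\ref{lem:ach} below gives $R\le R_G^*\le R_G$.

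Put $t_k(v)=-\frac12\log(1-v/s_k)$. For $p=(p_0,p_1,p_2)$ with $0\le p_1,p_2\le p_0$, define
\begin{equation*}
c(p)=-\log\sin(\theta_1+\theta_2)\in[0,\infty],\qquad \theta_l=\arcsin\sqrt{p_l/p_0},
\end{equation*}
with $c(0,0,0)=0$. The function $c$ is invariant under scaling of $p$. It vanishes when $p_0=p_1+p_2$, and $p_0>p_1+p_2$ is equivalent to $\theta_1+\theta_2<\pi/2$. For $p\in[0,s_k)^3$ let
\begin{equation*}
\psi_k(p)=\begin{cases}t_k(p_0),&p_0\ge p_1+p_2,\\ t_k(\hat p_0)+c(\hat p_0,p_1,p_2),&p_0\le p_1+p_2.\end{cases}
\end{equation*}
Here $\hat p_0=\max\{p_0,p_*\}$, where $\frac1{s_k-p_*}=\frac1{s_k-p_1}+\frac1{s_k-p_2}-\frac1{s_k}$. One has $\max\{p_1,p_2\}\le p_*\le p_1+p_2$. Below, $p_k$ denotes the triple $(p_{k0},p_{k1},p_{k2})$.

\begin{theorem}\label{thm:sum}
If (\ref{eq:thr}) holds, then
\begin{equation}\label{eq:sum}
R(D)=R_G(D)=\frac12\log\frac1{D_1D_2}+\min\Big\{\sum_k\psi_k(p_k):\ \bar p_l\ge P_l,\ l=0,1,2\Big\}.
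\end{equation}
\end{theorem}
This is a convex program. For equal noise variances its minimum is $L\psi_1(P_0/L,P_1/L,P_2/L)$. The hypothesis of the next theorem is (\ref{eq:old}) when $L=2$.

\begin{theorem}\label{thm:region}
Suppose that $P_1+P_2-P_0\ge\sum_ks_k-\min_ks_k$. Rates $(R_{kl})$ are achievable if and only if there are $p_k\in[0,s_k)^3$, with $\bar p_l\ge P_l$ for $l=0,1,2$, and numbers $r_{kl}$ such that
\begin{gather}
r_{kl}\ge t_k(p_{kl}),\qquad r_{k1}+r_{k2}\ge\psi_k(p_k),\label{eq:oz}\\
\sum_{k\in\mathcal A}(R_{kl}-r_{kl})\ge\frac12\log^+\frac{1+P_l}{1+\sum_{k\notin\mathcal A}p_{kl}}\label{eq:cut}
\end{gather}
for all $k$, $l\in\{1,2\}$ and $\mathcal A\subseteq\{1,\dots,L\}$.
\end{theorem}

The next two theorems show that (\ref{eq:thr}) is sharp.

\begin{theorem}\label{thm:sharp}
Let $L\ge2$ and $D_1,D_2<1$. Suppose that either
\begin{enumerate}
\item[(i)] all noise variances equal $\sigma_N^2$, and $D_0\le\sigma_N^2$; or
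\item[(ii)] $D_1=D_2$, and $D_0\le\min_k\Var(S|X_k)$.
\end{enumerate}
Then $R(D)=R_G(D)$ if and only if (\ref{eq:thr}) holds.
\end{theorem}

\begin{theorem}\label{thm:iff}
Let $L\ge2$ and let all noise variances equal $\sigma_N^2\ge1$. Then $R(D)=R_G^*(D)$ if and only if (\ref{eq:thr}) holds or $D_1+D_2\ge1+D_0$.
\end{theorem}

Finally, the loss of Gaussian test channels never exceeds half a bit in total. This is proved in Appendix~\ref{app:gap}.

\begin{proposition}\label{prop:gap}
For all $L$, all noise variances and all $D$, we have $R_G^*(D)\le R(D)+\frac12\log2$.
\end{proposition}

\section{Achievability}\label{sec:ach}

As in \cite{SWV}, we combine El Gamal--Cover encoding \cite{EGC} with Berger--Tung binning \cite{Tung}. We keep the refinement layer of \cite{EGC} and allow non-Gaussian test channels. The scheme is described for finite alphabets, where the standard covering, Markov and packing lemmas \cite{EGK} apply. Appendix~\ref{app:ach} passes to real alphabets.

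\subsection{Codebook Generation}
For $l=1,2$, Encoder $k$ draws $e^{nR'_{kl}}$ i.i.d.\ words from the law of $U_{kl}$ and assigns them at random to $e^{nR_{kl}}$ bins. For each pair of words it also draws and bins a refinement codebook, using the law of $U_{k0}$ given $(U_{k1},U_{k2})$.

\subsection{Encoding}
Encoder $k$ finds a pair of words jointly typical with $X_k^n$, then a refinement word jointly typical with all three, and sends the bin indices. The pair exists with high probability if
\begin{equation}\label{eq:cover}
R'_{kl}>I(X_k;U_{kl}),\qquad R'_{k1}+R'_{k2}>I(X_k;U_{k1},U_{k2})+I(U_{k1};U_{k2}).
\end{equation}
The refinement word exists if its codebook has rate above $I(X_k;U_{k0}|U_{k1},U_{k2})$. By the Markov lemma, all chosen words and observations are jointly typical with high probability.

\subsection{Decoding at individual receivers}
Receiver $l$ decodes the encoders in an order of its own. Let $U_{<k,l}$ denote the variables that precede $U_{kl}$ in this order. Decoding succeeds if
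\begin{equation}\label{eq:pack}
R_{kl}>R'_{kl}-I(U_{kl};U_{<k,l}).
\end{equation}

\subsection{Decoding at central receiver}
Receiver 0 runs both individual decoders and then decodes the refinement words one at a time. Their bin indices may be sent in either slot. They need total rate
\[
\sum_kI(X_k;U_{k0}|\bU_1,\bU_2,U_{<k,0})=I(\bX;\bU_0|\bU_1,\bU_2).
\]

\begin{lemma}\label{lem:ach}
The distortions of any test channel of finite rate are achievable with sum rate (\ref{eq:rate}). If the channel is plain, they are achievable with $R_{kl}=r_{kl}+I(S;U_{kl}|U_{<k,l})$ for any two decoding orders, whenever
\begin{equation}\label{eq:rcond}
r_{kl}\ge I(X_k;U_{kl}|S),\qquad r_{k1}+r_{k2}\ge I(X_k;U_{k1},U_{k2}|S)+I(U_{k1};U_{k2}|S).
\end{equation}
\end{lemma}

We now parametrize Gaussian test channels. Let $0\le p_{k1},p_{k2}\le p_{k0}\le q_k<s_k$ with $c(p_k)<\infty$, and let $\theta_{kl}$ be the angles of $p_k$. Add independent Gaussian noise to $X_k$ to form $U_{k0}$, and to $U_{k0}$ to form $V_k$, so that $U_{k0}-S$ and $V_k-S$ have variances $1/q_k$ and $1/p_{k0}$. With independent standard Gaussians $W_k$, set
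\begin{equation}\label{eq:canon}
U_{k1}=\sqrt{p_{k1}}\,V_k+W_k\cos\theta_{k1},\qquad U_{k2}=\sqrt{p_{k2}}\,V_k-W_k\cos\theta_{k2}.
\end{equation}
If $q_k=0$ or $p_{k0}=0$, the corresponding variables are constants. We call this channel \emph{canonical}. It is plain when $q_k=p_{k0}$ for all $k$.

\begin{lemma}\label{lem:gauss}
A canonical channel has distortions $\big(\frac1{1+\bar q},\frac1{1+\bar p_1},\frac1{1+\bar p_2}\big)$ and rate
\begin{equation}\label{eq:grate}
\frac12\log\frac{(1+\bar q)(1+\bar p_1)(1+\bar p_2)}{1+\bar p_0}+\sum_k\big[t_k(q_k)+c(p_k)\big].
\end{equation}
For it, the right sides in (\ref{eq:rcond}) are $t_k(p_{kl})$ and $t_k(p_{k0})+c(p_k)$. The infimum $R_G(D)$ is attained by a plain canonical channel, and $R_G^*(D)$ by a mixture of canonical channels.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:ach}.

\section{Lower Bound}\label{sec:lb}

We use two known results.

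\emph{Ozarow's theorem} \cite{Ozarow}, with the degenerate cases as in \cite{EGK}, can be stated as follows. Two descriptions of $N_k$ at rates $r_{k1},r_{k2}$ can achieve the distortions $(1-p_{kl}/s_k)/s_k$, $l=0,1,2$, if and only if (\ref{eq:oz}) holds. To recover the usual form, put $d_l=1-p_{kl}/s_k$ and note that
\[
\cos(\theta_{k1}+\theta_{k2})=\frac{\sqrt{(d_1-d_0)(d_2-d_0)}-\sqrt{(1-d_1)(1-d_2)}}{1-d_0}.
\]
The function $\psi_k$ is the minimum sum rate of this MD problem. It is therefore convex, nondecreasing and lower semicontinuous, and $\psi_k(p)\ge\max\{t_k(p_0),t_k(p_1)+t_k(p_2)\}$.

\emph{Stam's inequality} \cite{DCT} states that a smooth density $f$ on $\mathbb R^n$ with finite second moment satisfies $h(f)\ge\frac n2\log(2\pi en/J)$, where $J=\int f\|\nabla\log f\|^2$.

\begin{lemma}\label{lem:fisher}
Let $B_k$ be a finite-valued function of $X_k^n$, and define $j_k$ by
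\[
\frac1n\sum_i\Var(N_{ki}|B_k,S^n)=\frac{1-j_k/s_k}{s_k}.
\]
Then $I(S^n;B_1,\dots,B_L)\le\frac n2\log(1+\sum_kj_k)$.
\end{lemma}
\begin{proof}
The gradient in $v$ of $\log\Pr(B_k=b|S^n=v)$ is $s_k\E[N_k^n|B_k=b,S^n=v]$. Hence the density of $S^n$ given $B_1,\dots,B_L$ has score $-S^n+\sum_kM_k$, where $M_k=s_k\E[N_k^n|B_k,S^n]$. Given $S^n$, the $M_k$ are independent with mean zero. Also $\E\|M_k\|^2=nj_k$. The average Fisher information is therefore $n(1+\sum_kj_k)$. Apply Stam's inequality and then Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:outer}
For every $D$, achievable rates satisfy the conditions of Theorem~\ref{thm:region} for some $(p,r)$. In particular, $R(D)$ is at least the last expression in (\ref{eq:sum}).
\end{lemma}
\begin{proof}
Fix a code that meets $D$. Put $C_{k0}=(C_{k1},C_{k2})$, let $p_{kl}$ be the value of $j_k$ for $B_k=C_{kl}$, and let $r_{kl}=\frac1nH(C_{kl}|S^n)$. The Gaussian rate-distortion bound and Lemma~\ref{lem:fisher} give
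\begin{equation}\label{eq:sandwich}
\tfrac12\log(1+P_l)\le\tfrac1nI(S^n;\bC_l)\le\tfrac12\log(1+\bar p_l),\qquad l=0,1,2.
\end{equation}
Thus $\bar p_l\ge P_l$.

Given $S^n=v$, the pair $(C_{k1},C_{k2})$ is an MD code for $N_k^n$. By repeating it and compressing each message losslessly, we see that its two entropies and three mean squared errors, taken per sample, are achievable in Ozarow's problem. That achievable set is convex, so averaging over $v$ gives (\ref{eq:oz}).

Next, conditional independence given $S^n$ yields
\[
n\sum_{k\in\mathcal A}R_{kl}\ge H(C_{\mathcal Al}|C_{\mathcal A^cl})=I(S^n;\bC_l)-I(S^n;C_{\mathcal A^cl})+n\sum_{k\in\mathcal A}r_{kl}.
\]
The difference of mutual informations is nonnegative. Bounding its first term by (\ref{eq:sandwich}) and its second by Lemma~\ref{lem:fisher} gives (\ref{eq:cut}).

For codes of bounded rate, (\ref{eq:oz}) keeps $(p,r)$ in a compact set. The conditions therefore pass to limits of codes. For the last assertion, add (\ref{eq:cut}) over $l=1,2$ with $\mathcal A=\{1,\dots,L\}$.
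\end{proof}

Define $T(P)=\min\{\sum_kt_k(q_k):0\le q_k<s_k,\ \bar q=P\}$. This function is convex and strictly increasing. Since $H(C_{k0}|S^n)\ge nt_k(p_{k0})$, (\ref{eq:sandwich}) also gives the CEO bound of \cite{Oohama,PTR}:
\begin{equation}\label{eq:ceo}
\tfrac1nH(\bC_1,\bC_2)\ge R_{\rm CEO}(D_0):=\tfrac12\log(1+P_0)+T(P_0).
\end{equation}

\section{Equivalence of achievable rates and lower bound}\label{sec:eq}

\begin{lemma}\label{lem:match}
Let $(p,r)$ satisfy (\ref{eq:oz}). Suppose that $0\le p'_{kl}\le p_{kl}$ and $\bar p'_l=P_l$ for $l=1,2$. Suppose also that the numbers $p'_{k0}=\min\{p_{k0},p'_{k1}+p'_{k2}\}$ have sum at least $P_0$. Then some plain canonical channel with individual parameters $p'_{k1},p'_{k2}$ meets $D$ and satisfies (\ref{eq:rcond}).
\end{lemma}
\begin{proof}
Use the parameters $(\hat p'_{k0},p'_{k1},p'_{k2})$ and $q_k=\hat p'_{k0}\ge p'_{k0}$. By Lemma~\ref{lem:gauss} the distortions are met. Since $p'_{k0}\le p'_{k1}+p'_{k2}$, the right sides in (\ref{eq:rcond}) are $t_k(p'_{kl})$ and $\psi_k(p'_k)$. Both functions are nondecreasing, so (\ref{eq:oz}) implies (\ref{eq:rcond}).
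\end{proof}

\subsection{Proof of Theorem~\ref{thm:sum}}
Take a minimizer in (\ref{eq:sum}). Raise each $p_{k0}$ to $\max_lp_{kl}$. If $p_{k0}>p_{k1}+p_{k2}$, raise $p_{k1}$ to $p_{k0}-p_{k2}$. Neither step changes $\psi_k$. So the compact set of minimizers satisfying
\[
\max\{p_{k1},p_{k2}\}\le p_{k0}\le p_{k1}+p_{k2}\quad\text{for all }k
\]
is nonempty. Choose one of them with the least $\bar p_1+\bar p_2$.

Suppose that $\bar p_1>P_1$. If $p_{k0}<p_{k1}+p_{k2}$ for some $k$, then $p_{k1}>0$ and we can lower $p_{k1}$ slightly. Otherwise
\[
\bar p_0=\bar p_1+\bar p_2>P_1+P_2\ge P_0,
\]
and we can lower $p_{k0}$ and $p_{k1}$ by the same small amount for some $k$ with $p_{k1}>0$. In both cases the constraints are kept and $\psi_k$ does not increase, contradicting our choice. Hence $\bar p_1=P_1$, and likewise $\bar p_2=P_2$.

Apply Lemma~\ref{lem:match} with $p'=p$ and $r_{k1}+r_{k2}=\psi_k(p_k)$. By (\ref{eq:grate}), the rate of the resulting channel is the last expression in (\ref{eq:sum}). Lemma~\ref{lem:outer} completes the proof. \qed

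\subsection{Proof of Theorem~\ref{thm:region}}
Necessity is Lemma~\ref{lem:outer}. For sufficiency we may again assume $p_{k0}\ge\max\{p_{k1},p_{k2}\}$.

Let $f_l(\mathcal A)$ be the right side of (\ref{eq:cut}). It is a nondecreasing convex function of $\sum_{k\in\mathcal A}p_{kl}$ and vanishes at $\mathcal A=\emptyset$. So it is nondecreasing and supermodular. By Edmonds' theorem \cite{Edmonds}, every vector $(R_{kl}-r_{kl})_k$ obeying (\ref{eq:cut}) dominates a convex combination of the vectors
\[
\big(f_l(\{j:j\succeq k\})-f_l(\{j:j\succ k\})\big)_k,
\]
where $\prec$ ranges over the orders of the encoders. By time sharing, it suffices to achieve one such vector for $l=1$ together with one for $l=2$.

Given the order for receiver $l$, define $p'_{kl}\in[0,p_{kl}]$ by $\sum_{j\preceq k}p'_{jl}=\min\{P_l,\sum_{j\preceq k}p_{jl}\}$. Then $\bar p'_l=P_l$, and the $k$th entry of the vector is
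\[
\frac12\log\frac{1+\sum_{j\preceq k}p'_{jl}}{1+\sum_{j\prec k}p'_{jl}}.
\]
This equals $I(S;U_{kl}|U_{<k,l})$ for a canonical channel with individual parameters $p'_{kl}$.

By Lemmas~\ref{lem:ach} and~\ref{lem:match}, it remains to check that $\bar p'_0\ge P_0$. This is clear if $p'_{k0}=p_{k0}$ for all $k$. Otherwise $p'_{j0}=p'_{j1}+p'_{j2}$ for some $j$. Every other $k$ has $p'_{k0}\ge\max\{p'_{k1},p'_{k2}\}\ge p'_{k1}+p'_{k2}-s_k$. Hence $\bar p'_0\ge P_1+P_2-\sum_{k\ne j}s_k\ge P_0$. \qed

\section{Suboptimality of Gaussian test channels}\label{sec:sub}

Fix $D$ with $D_1,D_2<1$ and $P_0>P_1+P_2$. The function $R$ is finite, convex and nonincreasing on $(D_{\min},\infty)^3$. So it has a subgradient $-\lambda$ at $D$, with $\lambda_l\ge0$. Let $m=R(D)+\lambda\cdot D$ and
\[
\mathcal M=\{D'\in(D_{\min},1]^3:R(D')+\lambda\cdot D'=m\}.
\]
The set $\mathcal M$ is convex, and $R$ is affine on it.

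The \emph{cost} of a test channel with distortions $D'$ is its rate plus $\lambda\cdot D'$. By Lemma~\ref{lem:ach}, every test channel, Gaussian or not, costs at least $m$. Call a canonical channel \emph{extremal} if its cost is $m$. Its distortions then lie in $\mathcal M$.

Suppose that a mixture of canonical channels, with positive weights, has rate $R(D)$ and average distortions $\widetilde D\le D$. Its average cost is at most $m$. Hence
\begin{equation}\label{eq:slack}
\text{every component is extremal, and }\lambda_l(D_l-\widetilde D_l)=0\text{ for }l=0,1,2.
\end{equation}

The next lemma is the only place where a non-Gaussian test channel is used.

\begin{lemma}\label{lem:pert}
In an extremal channel, at most one encoder has $p_{k0}>p_{k1}+p_{k2}$. Such an encoder has $p_{k1},p_{k2}>0$.
\end{lemma}
\begin{proof}
Let $p_{k0}>p_{k1}+p_{k2}$. The numbers $p_{k1},p_{k2}$ are not both zero, since $c(p_k)<\infty$. If one is zero, raising it to $\delta$ lowers $c(p_k)$ by an amount of order $\sqrt\delta$ and changes the rest of the cost by $O(\delta)$. So both are positive.

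Suppose now that Encoders 1 and 2 are both of this kind. Rescale (\ref{eq:canon}) so that, for $k=1,2$,
\[
U_{k1}=V_k+\alpha_{k1}W_k,\qquad U_{k2}=V_k-\alpha_{k2}W_k .
\]
Then
\begin{equation}\label{eq:cov}
\Cov(U_{11},U_{22})=\Cov(U_{21},U_{12})=1,\qquad\Cov(U_{k1},U_{k2})=1-b_k,
\end{equation}
where $b_k=\cos(\theta_{k1}+\theta_{k2})/\sqrt{p_{k1}p_{k2}}>0$. The covariance across encoders thus exceeds the covariance within an encoder. We exploit this at a high frequency $\eta>0$.

\emph{The perturbation.} For a zero-mean Gaussian variable $Y$, put
\[
\chi(Y)=e^{\eta^2\E Y^2/2}\sin\eta Y,\qquad\tilde\chi(Y)=e^{\eta^2\E Y^2/2}\cos\eta Y.
\]
For jointly Gaussian $Y,Y'$, the Gaussian characteristic function gives
\begin{equation}\label{eq:wick}
\E[\chi(Y)\chi(Y')]=\sinh(\eta^2\E YY'),\qquad\E[\tilde\chi(Y)\tilde\chi(Y')]=\cosh(\eta^2\E YY').
\end{equation}
Let $\phi_k=\chi(U_{k1})-\chi(U_{k2})$, a bounded odd function of $(V_k,W_k)$. We have $\E[\chi(U_{kl})|V_k]=\chi(V_k)$ for both $l$. Together with integration by parts in $W_k$, this gives
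\begin{equation}\label{eq:phi}
\E[\phi_k|V_k]=0,\qquad\E[W_k\phi_k|V_k]=\eta(\alpha_{k1}+\alpha_{k2})\tilde\chi(V_k).
\end{equation}

For a sign $\tau\in\{-1,1\}$ and small $\epsilon>0$, multiply the joint law of all variables by
\[
(1+\epsilon\phi_1)(1+\tau\epsilon\phi_2).
\]
By (\ref{eq:phi}), this changes only the conditional law of $W_k$ given $V_k$, separately for $k=1,2$. The result is again a test channel. The law of $(S,\bX,\bU_0)$ is unchanged, and $(S,\bX)-\bU_0-(\bU_1,\bU_2)$ is still a Markov chain. So $I(\bX;U)$ and the central distortion are unchanged.

\emph{The change in cost.} Let $\mu,\mu_1,\mu_2$ be the Gaussian laws of $(\bU_1,\bU_2)$, $\bU_1$ and $\bU_2$, and let $\imath=\log\frac{d\mu}{d(\mu_1\times\mu_2)}$. A superscript $\epsilon$ refers to the perturbed law, and unmarked expectations to the Gaussian law. Then
\[
I^\epsilon(\bU_1;\bU_2)=\E^\epsilon[\imath]+\mathrm{KL}(\mu^\epsilon\|\mu)-\mathrm{KL}(\mu_1^\epsilon\|\mu_1)-\mathrm{KL}(\mu_2^\epsilon\|\mu_2).
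\]
We bound the individual distortions by keeping the old linear estimators. The change in cost is then at most this combination of three divergences plus $\E^\epsilon\Gamma-\E\Gamma$, where
\[
\Gamma=\imath+\sum_{l=1}^2\lambda_l\big(S-\E[S|\bU_l]\big)^2 .
\]

The function $\Gamma$ is a constant plus a quadratic form, and it does not depend on $\eta$. Since $\phi_k$ is odd, $\E[\phi_k\Gamma]=0$. Write $\Gamma$ in terms of $S$ and the variables $V_k,W_k$. Given all of these except $W_1$ and $W_2$, the variables $\phi_1,\phi_2$ are independent with mean zero. So only the monomial $W_1W_2$ contributes to $\E[\phi_1\phi_2\Gamma]$. By (\ref{eq:wick}), (\ref{eq:phi}) and $\E V_1V_2=1$,
\begin{equation}\label{eq:quad}
\E^\epsilon\Gamma-\E\Gamma=\epsilon^2\tau\kappa\,\eta^2\cosh\eta^2,
\end{equation}
where the real constant $\kappa$ does not depend on $\eta$, $\tau$ or $\epsilon$.

For the divergences, put $F=\chi(U_{11})+\tau\chi(U_{21})$ and $G=\chi(U_{12})+\tau\chi(U_{22})$. These are functions of $\bU_1$ and $\bU_2$ respectively, and $d\mu^\epsilon/d\mu=1+\epsilon(F-G)+O(\epsilon^2)$ uniformly. A density $1+\zeta$ has divergence $\frac12\E\zeta^2+O(\|\zeta\|_\infty^3)$. Up to $O(\epsilon^3)$, the three divergences therefore contribute
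\begin{align*}
&\frac{\epsilon^2}2\Big\{\E(F-G)^2-\E\big(F-\E[G|\bU_1]\big)^2-\E\big(\E[F|\bU_2]-G\big)^2\Big\}\\
&\qquad=\frac{\epsilon^2}2\Big\{2\E[FG]-\E\big(\E[G|\bU_1]\big)^2-\E\big(\E[F|\bU_2]\big)^2\Big\}\le\epsilon^2\E[FG].
\end{align*}
Evaluate $\E[FG]$ by (\ref{eq:cov}) and (\ref{eq:wick}), and add (\ref{eq:quad}). For fixed $\eta$, the change in cost is at most
\[
\epsilon^2\Big\{\tau\big(\kappa\eta^2\cosh\eta^2+2\sinh\eta^2\big)+\sum_{k=1}^2\sinh\big((1-b_k)\eta^2\big)\Big\}+O(\epsilon^3).
\]
Whatever $\kappa$ is, $|\kappa\eta^2\cosh\eta^2+2\sinh\eta^2|\ge2\sinh\eta^2$ for large $\eta$. Fix such an $\eta$ and choose $\tau$ to make the first term negative. Since $b_1,b_2>0$, the expression in braces is negative. For small $\epsilon$ the cost falls below $m$, a contradiction.
\end{proof}

It remains to rule out the Gaussian channels to which this perturbation does not apply.

\begin{lemma}\label{lem:face}
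No $D'\in\mathcal M$ with $D'_1,D'_2<1$ satisfies (\ref{eq:thr}). Moreover, $\lambda_0>0$.
\end{lemma}
\begin{proof}
Suppose that such a $D'$ exists. Moving it toward $D$, we may assume that $P'_0=P'_1+P'_2$ and that $P_0\ge P_1+P_2$ along the whole segment from $D'$ to $D$. The function $\underline R=\frac12\log\frac1{D_1D_2}+T(P_0)$ is strictly convex in the three distortions. On the segment,
\[
\underline R\le R\le\underline R+L\,c(P_0,P_1,P_2).
\]
The first inequality follows from Lemma~\ref{lem:outer} and $\psi_k(p_k)\ge t_k(p_{k0})$. The second follows from (\ref{eq:grate}), with $q$ attaining $T(P_0)$ and $p_{kl}=q_kP_l/P_0$.

Since $P'_1,P'_2>0$, the function $c$ is smooth near $P'$ and vanishes there to second order. So along the segment, $R-\underline R$ has value zero and slope zero at $D'$. It is also nonnegative, and it is strictly concave because $R$ is affine there. This is impossible.

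If $\lambda_0=0$, then $(1,D_1,D_2)\in\mathcal M$. This triple satisfies (\ref{eq:thr}), contrary to the first part.
\end{proof}

\begin{lemma}\label{lem:struct}
Let an extremal channel have $\bar p_1,\bar p_2>0$. Then exactly one encoder has $p_{k0}>p_{k1}+p_{k2}$. Label it Encoder 1, write $(z,x,y)=(p_{10},p_{11},p_{12})$, and label the receivers so that $x\ge y$. Put $\beta=\sqrt{xy}/\cos(\theta_{11}+\theta_{12})$ and $u=\sum_{k\ge2}p_{k0}$. Then
\begin{equation}\label{eq:euler}
\frac1{\beta+x}+\frac1{\beta+y}=\frac1\beta+\frac1{\beta+z},
\end{equation}
and the following hold.
\begin{enumerate}
\item[(a)] For $k\ge2$, $p_{k2}=0$ and $p_{k1}=p_{k0}\le x-y$.
\item[(b)] $\beta\ge1+u$.
\item[(c)] $2\lambda_1=(1+x+u)\frac{\beta-1-u}{\beta+x}$ and $2\lambda_2=(1+y)\frac{\beta-1}{\beta+y}$.
\item[(d)] If $s_1=s_2=s$ and $q_2\le x$, then $(\beta+x)(\beta+z)\le s(s-z)$.
\end{enumerate}
\end{lemma}
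The proof, which varies the parameters in (\ref{eq:grate}), is in Appendix~\ref{app:struct}.

\subsection{Proof of Theorem~\ref{thm:sharp}}
The ``if'' part is Theorem~\ref{thm:sum}. Suppose that (\ref{eq:thr}) fails and $R_G(D)=R(D)$. By Lemma~\ref{lem:gauss} and (\ref{eq:slack}), some plain extremal channel has distortions $D'\le D$. Lemma~\ref{lem:struct} applies to it, and $1+u+z=1/D'_0\ge1/D_0$.

In case (i), put $s=1/\sigma_N^2$. By (b), $\beta+z\ge1+u+z\ge s$, and hence $\beta+x>s-z>0$. By (a), $q_2=p_{20}\le x$. This contradicts (d).

In case (ii), $R$ is symmetric in $D_1$ and $D_2$, so we may choose the subgradient with $\lambda_1=\lambda_2$. Since $u+z\ge s_1>z$, we have $u>0$. By (b) and (c), $\lambda_2>0$. By (a), $\bar p_1=x+u>y=\bar p_2$, so $D'_1<D'_2\le D_1$. Then (\ref{eq:slack}) gives $\lambda_1=0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:iff}}
For any $q$, the canonical channel with $p_k=(q_k,0,q_k)$ sends everything in the second slot. Its rate and distortions are
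\begin{equation}\label{eq:oneslot}
\tfrac12\log(1+\bar q)+\sum_kt_k(q_k)\qquad\text{and}\qquad\Big(\frac1{1+\bar q},\,1,\,\frac1{1+\bar q}\Big).
\end{equation}
Take $q$ attaining $T(P_0)$, and time-share this channel with its mirror image. If $D_1+D_2\ge1+D_0$, a suitable mixture meets $D$ at rate $R_{\rm CEO}(D_0)$, which is optimal by (\ref{eq:ceo}). Together with Theorem~\ref{thm:sum}, this proves the ``if'' part.

Now suppose that both conditions fail, which forces $D_1,D_2<1$, and that $R_G^*(D)=R(D)$. We claim that the distortions of every extremal channel satisfy
\begin{equation}\label{eq:claim}
D'_1+D'_2\ge1+D'_0 .
\end{equation}
This will finish the proof. Indeed, an optimal mixture has $\widetilde D_0=D_0$ by (\ref{eq:slack}) and Lemma~\ref{lem:face}. Averaging (\ref{eq:claim}) over it gives $D_1+D_2\ge1+D_0$, a contradiction.

The claim is clear if $D'_1=1$ or $D'_2=1$. Otherwise Lemma~\ref{lem:struct} applies. Since $s=1/\sigma_N^2\le1\le\beta$, part (d) gives $q_2>x$. Put $h=z-y$, so that $h>x$. We first show that
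\begin{equation}\label{eq:betaup}
\beta\le1+h .
\end{equation}
Transferring part of $p_{k0}=p_{k1}$ from encoders $k\ge3$ to Encoder 2 does not change the cost, and is allowed as long as $p_{20}\le q_2$. So there is an extremal channel with the same Encoder 1 and with $p_{20}=\min\{u,q_2\}$. By (a), $u\le x-y$. Next, raise $p_{20}$ and $p_{21}$ by $\delta$ and lower $x$ by $\delta$. By (\ref{eq:deriv}) in Appendix~\ref{app:struct}, twice the cost changes by
\[
\delta\Big(\frac1{\beta+x}-\frac1{1+z+u}\Big)+O(\delta^2).
\]
This must be nonnegative, so $\beta\le1+z+u-x\le1+h$.

If $\beta=1$, then $u=0$, and (\ref{eq:euler}) gives $D'_1+D'_2=1+\frac1{1+z}\ge1+D'_0$. It remains to exclude $\beta>1$.

Compare the extremal channel with the channel (\ref{eq:oneslot}) having the same $q$. The latter has no larger rate, since its rate is the term $I(\bX;U)$ of the former. Hence $\lambda_2(D'_2-D'_0)\le\lambda_1(1-D'_1)$. Substituting (c) and dividing by $\beta-1$ gives
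\[
\frac{\bar q-y}{(1+\bar q)(\beta+y)}\le\frac{x+u}{\beta+x}\Big(1-\frac u{\beta-1}\Big)\le\frac{(x+u)(h-u)}{h(\beta+x)}\le\frac{(x+h)^2}{4h(\beta+x)} .
\]
Since $\bar q\ge z+x$, we have $\frac{\bar q-y}{1+\bar q}\ge\frac{x+h}{1+z+x}$. Therefore
\[
\frac4{1+z+x}\le\frac{(x+h)(\beta+y)}{h(\beta+x)}=\frac{\beta+y}{\beta+x}+\frac\beta{\beta+z}\le\frac{1+z+y}{1+z+x}+\frac{1+z-y}{1+z+x}.
\]
The equality is (\ref{eq:euler}) in the form $\frac x{\beta(\beta+x)}=\frac h{(\beta+y)(\beta+z)}$. The last step uses (\ref{eq:betaup}) and $y\le x<h$. We obtain $z\ge1$, whereas $z<s\le1$. This proves (\ref{eq:claim}). \qed

\section{Conclusion}
Gaussian test channels attain the sum rate of the vacationing-CEO problem up to the threshold $1/D_0=1/D_1+1/D_2-1/\sigma_S^2$, for any number of encoders. In general the threshold cannot be moved, even with time sharing and a refinement layer. When (\ref{eq:thr}) fails and $D_1+D_2<\sigma_S^2+D_0$, we have determined the sum rate only to within half a bit. Its exact value there remains open, as does Gaussian optimality for the parameters not covered by Theorems~\ref{thm:sharp} and~\ref{thm:iff}.

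\appendices

\section{Proof of Lemmas \ref{lem:ach} and \ref{lem:gauss}}\label{app:ach}

\begin{proof}[Proof of Lemma~\ref{lem:ach}]
First quantize each $U_{kl}$ along refining finite partitions. The mutual informations converge, and so do the distortions, by martingale convergence. Next quantize $X_k$ and average the channel of Encoder $k$ over each cell. The law of $(S,U)$ converges in total variation, and the mutual informations between $X_k$ and that encoder's variables do not increase. The estimators take finitely many values. Their expected squared error given the quantized observations is thus a bounded distortion measure on a finite alphabet. Hence Section~\ref{sec:ach} applies, and we may pass to the limit.

Put $R'_{kl}=r_{kl}+I(S;U_{kl})$. Up to arbitrarily small slack, (\ref{eq:cover}) becomes (\ref{eq:rcond}). Since $U_{kl}-S-U_{<k,l}$ is a Markov chain, (\ref{eq:pack}) becomes $R_{kl}\ge r_{kl}+I(S;U_{kl}|U_{<k,l})$.

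The sum constraint in (\ref{eq:rcond}) can be met with equality, because its right side exceeds the sum of the other two by $I(U_{k1};U_{k2}|X_k)\ge0$. Now add all rates, including the refinement, and use
\begin{equation}\label{eq:mi}
I(\bU_1;\bU_2)=I(S;\bU_1)+I(S;\bU_2)-I(S;\bU_1,\bU_2)+\sum_kI(U_{k1};U_{k2}|S).
\end{equation}
The total is (\ref{eq:rate}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Take any Gaussian test channel of finite rate. Let $p_{k1},p_{k2},p_{k0},q_k$ be the values of $1/\Var(S|\cdot)-1$ given $U_{k1}$, given $U_{k2}$, given both, and given the whole triple. These values add over encoders, which gives the distortions. An observation with value $v$ is equivalent to $X_k$ plus independent noise of variance $1/v-1/s_k$. Its information about $X_k$ given $S$ is therefore $t_k(v)$. By (\ref{eq:mi}), the rate is (\ref{eq:grate}) with $I(U_{k1};U_{k2}|S)$ in place of $c(p_k)$.

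Suppose that $p_{k0}>0$. Replace constants by independent noise, and normalize so that $U_{kl}-\sqrt{p_{kl}}S$ is standard Gaussian and independent of $S$. The correlation $\rho$ of these two noises satisfies
\[
p_{k0}(1-\rho^2)=p_{k1}+p_{k2}-2\rho\sqrt{p_{k1}p_{k2}}.
\]
Hence $\rho=\sin\theta_{k1}\sin\theta_{k2}\pm\cos\theta_{k1}\cos\theta_{k2}$. The minus sign gives the smaller modulus, and it is realized by (\ref{eq:canon}). So $I(U_{k1};U_{k2}|S)\ge c(p_k)$, with equality for the canonical channel. Canonical channels therefore suffice. Those with all $p_{kl}>0$ can be rescaled to the additive form used in \cite{SWV}, and the others are limits of these.

The rate (\ref{eq:grate}) is lower semicontinuous in the parameters and at least $\sum_kt_k(q_k)$. Its sublevel sets are thus compact, so $R_G$ is attained. For $R_G^*$, Carath\'eodory's theorem gives a minimizing sequence of mixtures of five channels. Pass to a subsequence along which the weights converge. Components whose weights tend to zero may be discarded, because rates are nonnegative and distortions are bounded. The others have bounded rates, so their parameters converge along a further subsequence.
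\end{proof}

\section{Proof of Lemma \ref{lem:struct}}\label{app:struct}

By Lemma~\ref{lem:face}, $\bar q>\bar p_1+\bar p_2$. Suppose that $p_{k0}\le p_{k1}+p_{k2}$ for all $k$. Replace each $p_k$ by $(q_k/\bar q)(\bar p_1+\bar p_2+\delta,\bar p_1,\bar p_2)$, which keeps the distortions. The terms $\sum_kc(p_k)-\frac12\log(1+\bar p_0)$ in (\ref{eq:grate}) were at least $-\frac12\log(1+\bar p_1+\bar p_2)$. They become $-\frac12\log(1+\bar p_1+\bar p_2+\delta)+O(\delta^2)$, which is smaller for small $\delta>0$. So some encoder has $p_{k0}>p_{k1}+p_{k2}$. By Lemma~\ref{lem:pert} it is unique, and $x,y>0$.

Write $\theta_l=\theta_{1l}$ and $\Theta=\theta_1+\theta_2$. From $\beta=z\sin\theta_1\sin\theta_2/\cos\Theta$ we get
\[
\beta+x=z\sin\theta_1\cos\theta_1\tan\Theta,\qquad\beta+z=z\cos\theta_1\cos\theta_2/\cos\Theta,
\]
and a symmetric formula for $\beta+y$. Differentiating $c(z,x,y)=-\log\sin\Theta$ now gives
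\begin{equation}\label{eq:deriv}
2\frac{\partial c}{\partial z}=\frac1{\beta+z},\qquad2\frac{\partial c}{\partial x}=-\frac1{\beta+x},\qquad2\frac{\partial c}{\partial y}=-\frac1{\beta+y}.
\end{equation}
Scale invariance of $c$ gives $\frac z{\beta+z}=\frac x{\beta+x}+\frac y{\beta+y}$, which is (\ref{eq:euler}).

(a) Let $k\ge2$ and $w=p_{k0}>0$. We know that $w\le p_{k1}+p_{k2}$. If $p_{k1},p_{k2}>0$, move $\delta$ from $p_{k1}$ to $x$. Then $c(p_k)$ either falls or rises by $O(\delta^2)$, while $c(z,x,y)$ falls at first order. This lowers the cost. So one of $p_{k1},p_{k2}$ is zero and the other is $w$.

Suppose that $p_k=(w,w,0)$. Put $b=\beta+y$ and $a=b+w$. Move $\delta a^2$ from $p_{k1}$ to $x$, and $\delta b^2$ from $y$ to $p_{k2}$. Then $\theta_{k1}+\theta_{k2}=\frac\pi2-(a-b)\sqrt{\delta/w}+O(\delta^{3/2})$, so $2c(p_k)=\delta w+O(\delta^2)$. To first order, twice the cost changes by
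\[
\delta\Big(w-\frac{a^2}{\beta+x}+\frac{b^2}{\beta+y}\Big)=\delta a\Big(1-\frac a{\beta+x}\Big).
\]
Hence $a\le\beta+x$, that is, $w\le x-y$. If instead $p_k=(w,0,w)$, the same argument gives $w\le y-x\le0$, which is impossible.

(b) Lowering $z$ alone keeps the distortions. It changes twice the cost at the rate $\frac1{1+z+u}-\frac1{\beta+z}$, which must be nonnegative.

(c) By (a), $\bar p_1=x+u$ and $\bar p_2=y$. The derivative of the cost in $x$ vanishes, so
\[
\frac1{1+x+u}-\frac1{\beta+x}=\frac{2\lambda_1}{(1+x+u)^2}.
\]
The derivative in $y$ gives $\lambda_2$ in the same way.

(d) Subtract $\delta$ from each of $q_1,z,x$ and add it to each of $q_2,p_{20},p_{21}$. All sums over encoders are unchanged, and $c(p_2)$ remains zero. Therefore
\[
\frac{q_1-q_2}{(s-q_1)(s-q_2)}\le\frac{z-x}{(\beta+x)(\beta+z)}.
\]
If $q_2\le x$, then $q_1-q_2\ge z-x>0$. So $(\beta+x)(\beta+z)\le(s-q_1)(s-q_2)\le s(s-z)$. \qed

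\section{Proof of Proposition \ref{prop:gap}}\label{app:gap}

By Theorem~\ref{thm:sum} we may assume $P_0>P_1+P_2$. Take $q$ attaining $T(P_0)$ and $p_k=(q_k/P_0)(P_1+P_2,P_1,P_2)$. With $\Delta=D_1+D_2-D_1D_2$, (\ref{eq:grate}) gives
\[
R_G^*(D)\le R_{\rm CEO}(D_0)-\tfrac12\log\Delta.
\]
Every code has $n\sum_{k,l}R_{kl}\ge H(\bC_1,\bC_2)+I(\bC_1;\bC_2)$. By (\ref{eq:ceo}), it suffices to show that $I(\bC_1;\bC_2)\ge-\frac n2\log(2\Delta)$.

If $D_1+D_2\ge1$, then $\Delta\ge3/4$ and there is nothing to prove. Otherwise we use Ozarow's auxiliary variable $Y=S+Z$, where $Z$ is an independent Gaussian of variance $\nu$. This gives
\[
I(\bC_1;\bC_2)\ge I(Y^n;\bC_1)+I(Y^n;\bC_2)-I(Y^n;S^n)\ge-\frac n2\log\frac{(D_1+\nu)(D_2+\nu)}{\nu(1+\nu)}.
\]
Choose $\nu$ so that $\big(\frac\nu{1+\nu}\big)^2=\frac{D_1D_2}{(1-D_1)(1-D_2)}$, which is less than 1. The fraction inside the logarithm then equals $\big(\sqrt{D_1(1-D_2)}+\sqrt{D_2(1-D_1)}\big)^2\le2\Delta$. \qed

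\end{document}
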